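\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cs{{\mathcal S}}
\def\cf{{\mathcal F}}
\def\cm{{\mathcal M}}
\def\ls{\lesssim}
\def\up{{\underline p}}
\def\lv{{L^{p(\cdot)}(\rn)}}
\def\lvr{{L^{p(\cdot)/r}(\rn)}}
\def\whv{{W\!H^{p(\cdot)}(\rn)}}
\def\wha{{W\!H_{\mathrm{atom}}^{p(\cdot),q,s}(\rn)}}
\def\whm{{W\!H_{\mathrm{mol}}^{p(\cdot),q,s,\epsilon}(\rn)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Atomic Characterization\\
of Variable Weak Hardy Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B25, 46E30.
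\endgraf {\it Key words and phrases.} Weak Hardy space,
variable exponent, atom, molecule, Lipschitz graph.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $p(\cdot)$ be a globally log-H\"older continuous exponent on $\rn$.
Yan, Yang, Yuan and Zhuo characterized the variable weak Hardy space
$\whv$ by $(p(\cdot),q,s)$-atoms. This article gives a short proof of
their theorem for the whole range of parameters, including $q=\infty$.
Each atom is the difference of two integrals over regions above
Lipschitz graphs, and the converse estimate comes from one pointwise
inequality. No Whitney covering, weak-$*$ compactness, Campanato space
or vector-valued maximal inequality is used. As an application, the
molecular characterization follows from one further Taylor expansion.}
\end{minipage}
\end{center}

\section{Introduction}

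This article aims to simplify the proof of the identity
$$\whv=\wha,$$
due to Yan, Yang, Yuan and Zhuo \cite[Theorem 4.4]{yyyz}. It is the
central theorem of \cite{yyyz}, where the molecular and the
Littlewood-Paley characterizations are derived from it.

Atomic decompositions of $H^p(\rn)$ go back to Coifman \cite{co} and
Latter \cite{la}. Calder\'on \cite{ca} obtained atoms by cutting a
reproducing formula into pieces over the level sets of a maximal
function. Wilson \cite{wi} gave a short argument of this kind for
$L^2$-atoms, and Dekel, Kerkyacharian, Kyriazis and Petrushev
\cite{dkkp} gave an elementary one for $L^\infty$-atoms. Weak Hardy
spaces were decomposed by Fefferman and Soria \cite{fs}, Liu \cite{liu}
and Liang et al.\ \cite{lyj}, and variable Hardy spaces by Nakai and
Sawano \cite{ns}, Sawano \cite{sa} and Cruz-Uribe and Wang \cite{cw}.

For $\whv$, the usual reduction to functions by density is unavailable.
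The decomposition in \cite{yyyz} follows \cite{ca,lyj}. It uses Whitney
cubes, takes the $L^\infty$ bound of truncated pieces from \cite{ca},
extracts weak-$*$ limits, and exchanges these limits with the sums by
means of Campanato spaces. For the converse, a level set is split into
four parts, which are estimated separately with a lemma of Sawano and
the Fefferman-Stein vector-valued inequality. The extension to ball
quasi-Banach function spaces by Zhang et al.\
\cite[Theorems 4.2 and 4.7]{zwyy} relies on the same tools. The
anisotropic version of Liu et al.\ \cite{lyy} uses Calder\'on-Zygmund
decompositions and, again, weak-$*$ compactness.

We replace these steps by two observations.
\begin{enumerate}
\item[(a)] The part of the reproducing formula above \emph{any}
$1$-Lipschitz graph obeys an elementary $L^\infty$ bound
(Lemma \ref{l-graph}). Maxima and minima preserve the Lipschitz
constant, so one can pass from the distance function of one level set
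to that of the next by adding one cone at a time. The increments are
the atoms. Neighbouring cubes never have to be compared or counted.

\item[(b)] If a sum of non-negative numbers exceeds $1$, it is still at
least $1$ after each term is raised to its own power in $(0,1]$. This
bounds the whole level set at once (see \eqref{e-key}), with no
exceptional set. One duality estimate and a geometric series then give
the converse.
\end{enumerate}

The closest earlier work to (a) is \cite{dkkp}. Our reproducing formula
is a continuous version of the one there. Its absolute convergence, the
telescoping in the scale, and the idea of estimating a piece by a
difference of two bounded functions also appear there. In \cite{dkkp},
however, the atoms are bounded through two lemmas, each with several
cases, and an analysis of neighbouring balls in an ordered Whitney
cover. Lemma \ref{l-graph} and formula \eqref{e-chain} replace all of
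this. In (b), the use of different powers above and below a given
height is the idea of Marcinkiewicz interpolation, and is present in
\cite{yyyz}. The duality estimate, Lemma \ref{l-level}, is a version of
\cite[Lemma 4.1]{sa} and \cite[Lemma 4.8]{zwyy} that allows tails (see
\cite{cmn} for related simplifications in the strong spaces). We prove
it in full.

The plan is as follows. Section \ref{s-pre} contains the definitions
and the only two results on variable exponents that we quote, namely,
duality and the scalar maximal theorem. Section \ref{s-atom} proves the
atomic characterization. Section \ref{s-mol} deduces the molecular one,
\cite[Theorem 5.3]{yyyz}. The remaining theorems of \cite{yyyz} are
neither used nor reproved.

We end with some notation. Let $\nn:=\{1,2,\dots\}$ and
$\zz_+:=\nn\cup\{0\}$. By $X\ls Y$ we mean $X\le CY$ with $C$ depending
only on the fixed parameters, and by $X\sim Y$ that $X\ls Y\ls X$. A
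prime denotes the conjugate exponent, and
$\phi_t:=t^{-n}\phi(\cdot/t)$. Balls are open. For $B=B(x_B,r_B)$, let
$\lambda B:=B(x_B,\lambda r_B)$, $U_0(B):=B$ and
$U_k(B):=2^kB\setminus2^{k-1}B$ for $k\in\nn$.

\section{Preliminaries}\label{s-pre}

\subsection{Variable Lebesgue spaces}

Let $p(\cdot)$ be a measurable function on $\rn$ whose essential
infimum $p_-$ and essential supremum $p_+$ satisfy
$0<p_-\le p_+<\infty$. Put $\up:=\min\{p_-,1\}$ and
$$\|g\|_\lv:=\inf\left\{\lambda>0:\
\int_\rn\left(|g(x)|/\lambda\right)^{p(x)}dx\le1\right\}.$$
Directly from this definition, for $r>0$ and measurable $E\subset\rn$,
\begin{equation}\label{e-basic}
\big\||g|^r\big\|_\lvr=\|g\|_\lv^r,\qquad
\|\chi_E\|_\lv\ge\min\left\{|E|^{1/p_-},|E|^{1/p_+}\right\}.
\end{equation}
We write $p(\cdot)\in C^{\log}(\rn)$ if, in addition, there are
constants $C$ and $p_\infty$ such that, for all $x,y\in\rn$,
$$|p(x)-p(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad
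|p(x)-p_\infty|\le\frac{C}{\log(e+|x|)}.$$
Let $\cm$ be the uncentred Hardy-Littlewood maximal operator over balls.
The following standard facts are in
\cite[Theorems 2.26, 2.34 and 3.16]{cf}.

\begin{lem}\label{l-known}
Let $P(\cdot)\in C^{\log}(\rn)$ and $1<P_-\le P_+<\infty$.
\begin{enumerate}
\item[\rm(i)] For every measurable $g\ge0$,
$$\|g\|_{L^{P(\cdot)}(\rn)}\sim\sup\left\{\int_\rn gw:\ w\ge0,\
\|w\|_{L^{P'(\cdot)}(\rn)}\le1\right\}.$$
\item[\rm(ii)] $\cm$ is bounded on $L^{P(\cdot)}(\rn)$.
\end{enumerate}
\end{lem}

Up to constants, (i) includes the H\"older inequality and the triangle
inequality for infinite series of non-negative functions.

\subsection{Variable weak Hardy spaces}

From now on, $p(\cdot)\in C^{\log}(\rn)$. We fix
\begin{equation}\label{e-par}
L:=\lfloor n/\up\rfloor+1,\qquad r\in(n/L,\up),\qquad
\text{an integer }N\ge L.
\end{equation}
This covers every $N>n/\up+n+1$, the range used in \cite{yyyz}.
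Let $\cf_N$ consist of those $\phi\in\cs(\rn)$ for which
$\sum_{|\beta|\le N}\sup_x(1+|x|)^N|\partial^\beta\phi(x)|\le1$.

\begin{defn}
For $f\in\cs'(\rn)$, let
$f^*(x):=\sup\{|f*\phi_t(x)|:\ t>0,\ \phi\in\cf_N\}$.
We say that $f$ belongs to the \emph{variable weak Hardy space} $\whv$ if
$$\|f\|_\whv:=\sup_{\alpha>0}\alpha\,\|\chi_{\{f^*>\alpha\}}\|_\lv<\infty.$$
\end{defn}

The sets $\{f^*>\alpha\}$ are open, since $f^*$ is a supremum of
continuous functions.

\section{Atomic characterization of $\whv$}\label{s-atom}

Throughout, let
\begin{equation}\label{e-qs}
q\in(\max\{p_+,1\},\infty]\qquad\text{and}\qquad
s\in\left(\frac n{p_-}-n-1,\infty\right)\cap\zz_+.
\end{equation}
Note that $0\le L-n-1\le s$. The next two definitions are
\cite[Definitions 4.1 and 4.2]{yyyz}.

\begin{defn}
A \emph{$(p(\cdot),q,s)$-atom} on a ball $B$ is a function $a$ such that
$\supp a\subset B$, $\|a\|_{L^q(\rn)}\le|B|^{1/q}/\|\chi_B\|_\lv$ and
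$\int_\rn a(x)x^\beta dx=0$ for $|\beta|\le s$.
\end{defn}

\begin{defn}\label{d-atomic}
Let $c\in(0,1]$ and $A\ge1$. An \emph{atomic decomposition} of
$f\in\cs'(\rn)$ with overlap constants $(c,A)$ is a representation
\begin{equation}\label{e-dec}
f=\sum_{i\in\zz}\sum_j\lambda_{i,j}a_{i,j}\quad\text{in }\cs'(\rn),
\qquad\lambda_{i,j}=\widetilde A\,2^i\|\chi_{B_{i,j}}\|_\lv,
\end{equation}
where $\widetilde A>0$, each $a_{i,j}$ is a $(p(\cdot),q,s)$-atom on
$B_{i,j}$, and $\sum_j\chi_{cB_{i,j}}\le A$ for every $i$. Its
\emph{size} is
\begin{align*}
\Lambda&:=\sup_{i\in\zz}\bigg\|\bigg\{\sum_j\bigg[
\frac{\lambda_{i,j}\chi_{B_{i,j}}}{\|\chi_{B_{i,j}}\|_\lv}
\bigg]^\up\bigg\}^{1/\up}\bigg\|_\lv\\
&\phantom{:}=\widetilde A\,\sup_{i\in\zz}2^i
\bigg\|\bigg(\sum_j\chi_{B_{i,j}}\bigg)^{1/\up}\bigg\|_\lv.
\end{align*}
The space $\wha$ consists of all $f$ having such a decomposition, and
$\|f\|_\wha$ is the infimum of the sizes.
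\end{defn}

\begin{rem}
(i) For each $i$, the index $j$ runs over $\nn$ or over a finite,
possibly empty, set. A finite family can always be extended by zero
atoms on disjoint balls of arbitrarily small total measure.

(ii) The constants $c$ and $A$ are fixed in the infimum. This is
implicit in \cite{yyyz}, whose estimates depend on them, and it is
necessary. Indeed, let $p(\cdot)\equiv1$ and let $a$ be an atom on a
ball of measure $1$. Placing $2^{-i}$ copies of $a$ at each level
$i=-1,\dots,-k$, with $\widetilde A=1/k$, decomposes $a$ with size
$1/k$ and $A=2^k$. Moving the centres slightly gives the same size with
$A=1$ and a small $c$.
\end{rem}

\begin{thm}\label{t-main}
Let $p(\cdot)\in C^{\log}(\rn)$, let $q$ and $s$ be as in \eqref{e-qs},
and put $c_n:=1/(8\sqrt n)$.
\begin{enumerate}
\item[\rm(i)] If $f$ has an atomic decomposition of size $\Lambda$ with
any overlap constants $(c,A)$, then
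$\|f\|_\whv\ls(Ac^{-n})^{1/r}\Lambda$.
\item[\rm(ii)] Every $f\in\whv$ has a decomposition into
$(p(\cdot),\infty,s)$-atoms with overlap constants $(c_n,1)$ and size
$\Lambda\ls\|f\|_\whv$.
\end{enumerate}
Consequently, $\whv=\wha$ with equivalent quasi-norms, for any fixed
$c\in(0,c_n]$ and $A\ge1$.
\end{thm}

We need two lemmas for each direction. Call a measurable function
$H\ge0$ \emph{adapted} to a ball $B$ if
\begin{equation}\label{e-adapted}
\|H\|_{L^q(U_k(B))}\le2^{-kL}|2^kB|^{1/q}\qquad\text{for all }k\in\zz_+.
\end{equation}
The first lemma is the classical estimate for a single atom.

\begin{lem}\label{l-atom}
There is a constant $C$ such that $C^{-1}\|\chi_B\|_\lv\,a^*$ is adapted
to $B$ whenever $a$ is a $(p(\cdot),q,s)$-atom on $B$.
\end{lem}

\begin{proof}
Let $b:=\|\chi_B\|_\lv\,a$. Since $N>n$, we have $b^*\ls\cm b$, and so
$\|b^*\|_{L^q(\rn)}\ls|B|^{1/q}$. This handles $k=0,1$.
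For $\phi\in\cf_N$ and $|\beta|\le L-n$,
\begin{equation}\label{e-der}
|\partial^\beta(\phi_t)(z)|\le t^{-n-|\beta|}(1+|z|/t)^{-N}
\le|z|^{-n-|\beta|}.
\end{equation}
For $x\notin2B$, subtract from $\phi_t(x-\cdot)$ its Taylor polynomial
at $x_B$ of degree $L-n-1\le s$. The vanishing moments of $b$ and
\eqref{e-der} give
$$b^*(x)\ls\frac{r_B^{L-n}\|b\|_{L^1(\rn)}}{|x-x_B|^L}
\ls\left(\frac{r_B}{|x-x_B|}\right)^L,$$
which handles $k\ge2$.
\end{proof}

\begin{lem}\label{l-level}
Let $n/L<\theta<rq/p_+$. If $H_j$ is adapted to $B_j$ for each $j$, and
$\sum_j\chi_{cB_j}\le A\chi_O$ for some $c\in(0,1]$ and some measurable
set $O$, then
$$\Big\|\sum_jH_j^\theta\Big\|_\lvr\ls Ac^{-n}\|\chi_O\|_\lv^r.$$
\end{lem}

\begin{proof}
Put $P(\cdot):=p(\cdot)/r$ and $\sigma:=q/\theta$, so that
$1<P_-\le P_+<\sigma\le\infty$. Let $w\ge0$ satisfy
$\|w\|_{L^{P'(\cdot)}(\rn)}\le1$, and let
$W:=[\cm(w^{\sigma'})]^{1/\sigma'}$. The exponent $P'(\cdot)/\sigma'$ is
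in $C^{\log}(\rn)$, because $t\mapsto t'$ is Lipschitz on $[P_-,P_+]$,
and its infimum is $(P_+)'/\sigma'>1$. Hence
$\|W\|_{L^{P'(\cdot)}(\rn)}\ls1$ by Lemma \ref{l-known}(ii).
For every $x\in B_j$, the H\"older inequality and \eqref{e-adapted} give
\begin{align*}
\int_\rn H_j^\theta w
&\le\sum_{k\ge0}\|H_j\|_{L^q(U_k(B_j))}^\theta\|w\|_{L^{\sigma'}(2^kB_j)}\\
&\le\sum_{k\ge0}2^{-kL\theta}|2^kB_j|\,W(x)\ls|B_j|\,W(x).
\end{align*}
Averaging over $x\in cB_j$ and summing in $j$, we get
$$\int_\rn\sum_jH_j^\theta w\ls Ac^{-n}\int_OW
\ls Ac^{-n}\|\chi_O\|_{L^{P(\cdot)}(\rn)}.$$
Lemma \ref{l-known}(i) and \eqref{e-basic} complete the proof.
\end{proof}

We next set up the reproducing formula. Fix an integer
$K\ge\max\{s,n/p_-\}$ and a real even $\varphi\in C_c^\infty(B(0,1))$
with $\int\varphi=1$ and $\int x^\beta\varphi(x)\,dx=0$ for
$1\le|\beta|\le K$. (Take a non-zero $\omega\ge0$ in
$C_c^\infty(B(0,1))$. On the real polynomials of degree at most $K$,
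with inner product $\int R_1R_2\,\omega$, evaluation at $0$ is
represented by some $R$. The even part of $R\omega$ will do.) Let
$$\Phi:=\varphi*\varphi\qquad\text{and}\qquad
\psi(x):=2\operatorname{div}(x\varphi(x)).$$
Then $\psi$ is even and supported in $B(0,1)$. Its moments up to order
$K$ vanish, by integration by parts, and
$-t\partial_t\Phi_t=\psi_t*\varphi_t$.

Given $f\in\whv$, put $u(y,t):=f*\varphi_t(y)$ and
$v(y,t):=f*\Phi_t(y)$ on $\mathbb R^{n+1}_+:=\rn\times(0,\infty)$. Thus,
for $0<\varepsilon<T<\infty$,
\begin{equation}\label{e-tel}
\int_\varepsilon^T\int_\rn u(y,t)\psi_t(x-y)\,\frac{dy\,dt}t
=v(x,\varepsilon)-v(x,T).
\end{equation}
The translates of $\varphi$ and $\Phi$ by vectors of length less than
$2$ lie in a fixed multiple of $\cf_N$. Hence there is a constant $C_0$
such that
\begin{equation}\label{e-nt}
|u(y,t)|+|v(y,t)|\le C_0f^*(z)\qquad\text{whenever }|z-y|<2t.
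\end{equation}
Together with \eqref{e-basic}, this yields
\begin{equation}\label{e-size}
|u(y,t)|+|v(y,t)|\le\frac{C_0\|f\|_\whv}{\|\chi_{B(y,2t)}\|_\lv}
\ls\max\left\{t^{-n/p_-},t^{-n/p_+}\right\}\|f\|_\whv.
\end{equation}

\begin{lem}\label{l-rep}
For every measurable $E\subset\mathbb R^{n+1}_+$, the integral
\begin{equation}\label{e-fE}
\langle f_E,\zeta\rangle:=\iint_Eu(y,t)\,(\psi_t*\zeta)(y)\,
\frac{dy\,dt}t,\qquad\zeta\in\cs(\rn),
\end{equation}
converges absolutely and defines $f_E\in\cs'(\rn)$. In particular,
$E\mapsto\langle f_E,\zeta\rangle$ is countably additive. Moreover,
$f_{\mathbb R^{n+1}_+}=f$.
\end{lem}

\begin{proof}
The Taylor formula with integral remainder for $t\le1$, and the Young
inequality for $t>1$, give
$$\|\psi_t*\zeta\|_{L^1(\rn)}\ls\min\{t^{K+1},1\}
\sum_{|\beta|\le K+1}\|\partial^\beta\zeta\|_{L^1(\rn)}.$$
The first assertion follows from this and \eqref{e-size}, since
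$$\int_0^1t^{K+1-n/p_-}\frac{dt}t+\int_1^\infty t^{-n/p_+}\frac{dt}t<\infty.$$
For the last one, pair \eqref{e-tel} with $\zeta$ and apply the Fubini
theorem. As $\varepsilon\to0$, $v(\cdot,\varepsilon)\to f$ in
$\cs'(\rn)$ because $\int\Phi=1$. As $T\to\infty$, $v(\cdot,T)\to0$
uniformly by \eqref{e-size}.
\end{proof}

For $h:\rn\to[0,\infty)$, let
$G(h):=\{(y,t)\in\mathbb R^{n+1}_+:\ 2t>h(y)\}$.

\begin{lem}\label{l-graph}
If $h\ge0$ is $1$-Lipschitz and $|u|+|v|\le\lambda$ on $G(h)$, then
$f_{G(h)}$ is a bounded function and
$\|f_{G(h)}\|_{L^\infty(\rn)}\le C_1\lambda$, where
$C_1:=2+\|\psi\|_{L^1(\rn)}\log3$.
\end{lem}

\begin{proof}
Fix $x\in\rn$ and $0<\varepsilon<T<\infty$, and consider
$$g_{\varepsilon,T}(x):=\int_\varepsilon^T\int_{B(x,t)}
\chi_{G(h)}(y,t)\,u(y,t)\psi_t(x-y)\,\frac{dy\,dt}t.$$
In this integral $|h(y)-h(x)|<t$. Hence $\chi_{G(h)}(y,t)=0$ if
$t\le h(x)/3$, and $\chi_{G(h)}(y,t)=1$ if $t>h(x)$. The range
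$h(x)/3<t\le h(x)$ contributes at most
$\lambda\|\psi\|_{L^1(\rn)}\log3$ in absolute value. The range $t>h(x)$,
if it meets $(\varepsilon,T)$, contributes $v(x,t_0)-v(x,T)$ by
\eqref{e-tel}, where $t_0:=\max\{\varepsilon,h(x)\}$; both $(x,t_0)$ and
$(x,T)$ then lie in $G(h)$. Thus $|g_{\varepsilon,T}|\le C_1\lambda$.
By the absolute convergence of \eqref{e-fE},
$$|\langle f_{G(h)},\zeta\rangle|
=\lim_{\varepsilon\to0,\,T\to\infty}
\left|\int_\rn g_{\varepsilon,T}\,\zeta\right|
\le C_1\lambda\|\zeta\|_{L^1(\rn)}$$
for all $\zeta\in\cs(\rn)$. The lemma follows, since
$(L^1(\rn))^*=L^\infty(\rn)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
{\bf STEP 1:} Proof of (i).

Let $f$ be as in \eqref{e-dec}. Testing the series against
$\phi_t(x-\cdot)$ shows that $f^*\le\sum_{i,j}\lambda_{i,j}a_{i,j}^*$.
By Lemma \ref{l-atom}, therefore,
$$f^*\le\sum_{i\in\zz}\mu_i\sum_jH_{i,j},\qquad
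\mu_i:=C\widetilde A\,2^i,$$
with $H_{i,j}$ adapted to $B_{i,j}$. The sets $O_i:=\bigcup_jB_{i,j}$
satisfy $\|\chi_{O_i}\|_\lv\le C\Lambda/\mu_i$.

By \eqref{e-par} and $q>p_+$, there is $\eta>0$ such that
$$n/L<r-\eta<r+\eta<\min\{1,rq/p_+\}.$$
Given $\alpha>0$, let $\theta_i:=r+\eta$ if $\mu_i\le\alpha$, and
$\theta_i:=r-\eta$ otherwise. Then
\begin{equation}\label{e-key}
\chi_{\{f^*>\alpha\}}\le\sum_{i\in\zz}\sum_j
\left(\frac{\mu_iH_{i,j}}\alpha\right)^{\theta_i}.
\end{equation}
Indeed, where $f^*>\alpha$, the numbers $\mu_iH_{i,j}/\alpha$ have sum
greater than $1$. Either one of them is at least $1$, or none of them
decreases when raised to the power $\theta_i$.

Take the $\lvr$ norm in \eqref{e-key} and apply Lemma \ref{l-level} for
each $i$. We obtain
\begin{align*}
\alpha^r\|\chi_{\{f^*>\alpha\}}\|_\lv^r
&\ls Ac^{-n}\alpha^r\sum_{i\in\zz}
\left(\frac{\mu_i}\alpha\right)^{\theta_i}
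\left(\frac\Lambda{\mu_i}\right)^r\\
&=Ac^{-n}\Lambda^r\sum_{i\in\zz}
\min\left\{\frac{\mu_i}\alpha,\frac\alpha{\mu_i}\right\}^\eta
\ls Ac^{-n}\Lambda^r.
\end{align*}
This proves (i).

\medskip
{\bf STEP 2:} Proof of (ii).

Let $f\in\whv$. For $i\in\zz$, the open set $\Omega_i:=\{f^*>2^i\}$
satisfies
\begin{equation}\label{e-omega}
2^i\|\chi_{\Omega_i}\|_\lv\le\|f\|_\whv.
\end{equation}
By \eqref{e-basic}, $|\Omega_i|$ is finite and tends to $0$ as
$i\to\infty$. The functions $d_i:=\dist(\cdot,\rn\setminus\Omega_i)$
are $1$-Lipschitz, and $d_{i+1}\le d_i$. A point $(y,t)$ lies in
$G(d_i)$ exactly when $B(y,2t)\not\subset\Omega_i$. So every point lies
in $G(d_i)$ for large $i$ and, by \eqref{e-nt},
\begin{equation}\label{e-height}
|u|+|v|\le C_02^i\qquad\text{on }G(d_i).
\end{equation}
In particular, $u=0$ on $\bigcap_iG(d_i)$. Hence the disjoint layers
$G(d_{i+1})\setminus G(d_i)$, $i\in\zz$, cover the set $\{u\ne0\}$.

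We now cut each layer. Let $Q_{i,1},Q_{i,2},\dots$ be the maximal
(half-open) dyadic cubes contained in $\Omega_i$. They partition
$\Omega_i$, since it is open and has finite measure. (If $\Omega_i$ is
empty, so are this family and the layer.) Let $x_{i,j}$ be the centre of
$Q_{i,j}$ and $\delta_{i,j}$ its diameter. Put
$$B_{i,j}:=B(x_{i,j},4\delta_{i,j})\qquad\text{and}\qquad
\tau_{i,j}(y):=3\delta_{i,j}-|y-x_{i,j}|.$$
The dyadic parent of $Q_{i,j}$ is not contained in $\Omega_i$, so
$d_i\le2\delta_{i,j}\le\tau_{i,j}$ on $Q_{i,j}$. Define
$h_{i,0}:=d_{i+1}$ and
\begin{equation}\label{e-chain}
h_{i,j}:=\min\big\{d_i,\ \max\{d_{i+1},\tau_{i,1},\dots,\tau_{i,j}\}\big\}.
\end{equation}
These functions are $1$-Lipschitz and non-decreasing in $j$. We have
$h_{i,j}=d_i$ on $Q_{i,1}\cup\dots\cup Q_{i,j}$, and $h_{i,j}=d_i=0$
outside $\Omega_i$. Therefore the sets
$$E_{i,j}:=G(h_{i,j-1})\setminus G(h_{i,j})
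=\{(y,t):\ h_{i,j-1}(y)<2t\le h_{i,j}(y)\},\qquad j\ge1,$$
partition $G(d_{i+1})\setminus G(d_i)$. By Lemma \ref{l-rep},
$$f=\sum_{i\in\zz}\sum_jb_{i,j},\qquad\text{where}\quad
b_{i,j}:=f_{E_{i,j}}=f_{G(h_{i,j-1})}-f_{G(h_{i,j})},$$
and the series converges absolutely against every Schwartz function.

Both $G(h_{i,j-1})$ and $G(h_{i,j})$ are contained in $G(d_{i+1})$. So
\eqref{e-height} and Lemma \ref{l-graph} give
$$\|b_{i,j}\|_{L^\infty(\rn)}\le\widetilde A\,2^i,\qquad
\widetilde A:=4C_0C_1.$$
If $(y,t)\in E_{i,j}$, then the maximum in \eqref{e-chain} increases at
$y$ in the $j$th step. Thus $2t\le h_{i,j}(y)\le\tau_{i,j}(y)$, which
implies $B(y,t)\subset\frac34B_{i,j}$. By \eqref{e-fE} and the vanishing
moments of $\psi$, it follows that $\langle b_{i,j},\zeta\rangle=0$
whenever $\zeta\in\cs(\rn)$ agrees on $\frac34B_{i,j}$ with a polynomial
of degree at most $s$. The zero polynomial shows that
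$\supp b_{i,j}\subset\overline{\frac34B_{i,j}}\subset B_{i,j}$, and the
monomials then show that the moments of $b_{i,j}$ up to order $s$
vanish. Hence, with $\lambda_{i,j}$ as in \eqref{e-dec},
$a_{i,j}:=b_{i,j}/\lambda_{i,j}$ is a $(p(\cdot),\infty,s)$-atom on
$B_{i,j}$.

Finally, $c_nB_{i,j}\subset Q_{i,j}$, so
$\sum_j\chi_{c_nB_{i,j}}\le\chi_{\Omega_i}$. Since
$\sum_j\chi_{B_{i,j}}$ takes values in $\zz_+\cup\{\infty\}$ and
$r<\up$, Lemma \ref{l-level} with $H_j:=\chi_{B_{i,j}}$ and $\theta:=r$
gives
$$\bigg\|\bigg(\sum_j\chi_{B_{i,j}}\bigg)^{1/\up}\bigg\|_\lv
\le\bigg\|\sum_j\chi_{B_{i,j}}\bigg\|_\lvr^{1/r}
\ls\|\chi_{\Omega_i}\|_\lv.$$
By \eqref{e-omega}, $\Lambda\ls\|f\|_\whv$, which proves (ii). The last
assertion of the theorem follows, because a $(p(\cdot),\infty,s)$-atom
is a $(p(\cdot),q,s)$-atom on the same ball.
\end{proof}

\begin{rem}
Log-H\"older continuity was used only for the bound on $W$ in Lemma
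\ref{l-level}. Also, since $\wha$ does not involve $N$, the theorem
shows that $\whv$ is the same space for all integers $N>n/\up$.
\end{rem}

\section{Molecular characterization of $\whv$}\label{s-mol}

STEP 1 uses atoms only through Lemma \ref{l-atom}. So molecules can be
treated directly, without expanding them into atoms as in
\cite[Section 5]{yyyz}.

\begin{defn}
Let $\epsilon>n+s+1$. A \emph{$(p(\cdot),q,s,\epsilon)$-molecule} on a
ball $B$ is a function $m$ whose moments up to order $s$ vanish and
which satisfies
$$\|m\|_{L^q(U_k(B))}\le2^{-k\epsilon}|U_k(B)|^{1/q}/\|\chi_B\|_\lv
\qquad\text{for all }k\in\zz_+.$$
The space $\whm$ and its quasi-norm are obtained from Definition
\ref{d-atomic} by using molecules in place of atoms.
\end{defn}

\begin{thm}
Let $p(\cdot)\in C^{\log}(\rn)$, let $q$ and $s$ be as in \eqref{e-qs},
and let $\epsilon>n+s+1$. Then $\whv=\whm$ with equivalent quasi-norms,
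for any fixed $c\in(0,c_n]$ and $A\ge1$.
\end{thm}

\begin{proof}
Atoms are molecules, so it is enough to extend Lemma \ref{l-atom} to a
molecule $m$ on $B$. Put $b:=\|\chi_B\|_\lv\,m$. The hypotheses on $b$
and the desired estimate for $b^*$ are invariant under translations and
dilations, so we may assume that $B=B(0,1)$. For $k\ge2$, let
$b_k:=b\chi_{\{|y|\ge2^{k-2}\}}$. Since $\epsilon>L>n$, summing over
annuli gives
$$\|b\|_{L^q(\rn)}\ls1,\qquad
\|b_k\|_{L^q(\rn)}\ls2^{-kL}|2^kB|^{1/q},\qquad
\int_\rn|b(y)||y|^{L-n}dy\ls1.$$
The first bound and $b^*\ls\cm b$ handle $k=0,1$ in \eqref{e-adapted}.

Let $k\ge2$, $x\in U_k(B)$, $\phi\in\cf_N$ and $t>0$. Let $R$ be the
Taylor polynomial of $\phi_t(x-\cdot)$ at $0$ of degree $L-n-1$. By
\eqref{e-der},
$$\left|\phi_t(x-y)\chi_{\{|y|<2^{k-2}\}}-R(y)\right|
\ls2^{-kL}|y|^{L-n}\qquad\text{for all }y\in\rn.$$
For $|y|<2^{k-2}$ this is the remainder estimate, and for
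$|y|\ge2^{k-2}$ it holds for each term of $R$. Since $\int_\rn bR=0$,
we get $|(b-b_k)*\phi_t(x)|\ls2^{-kL}$. Hence
$b^*\ls2^{-kL}+\cm b_k$ on $U_k(B)$. The boundedness of $\cm$ on
$L^q(\rn)$ now shows that a fixed multiple of $b^*$ is adapted to $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ca} A.-P. Calder\'on, An atomic decomposition of distributions
in parabolic $H^p$ spaces, Adv. Math. 25 (1977), 216--225.

\bibitem{co} R. R. Coifman, A real variable characterization of $H^p$,
Studia Math. 51 (1974), 269--274.

\bibitem{cf} D. Cruz-Uribe and A. Fiorenza, Variable Lebesgue Spaces:
Foundations and Harmonic Analysis, Birkh\"auser/Springer, Heidelberg, 2013.

\bibitem{cmn} D. Cruz-Uribe, K. Moen and H. V. Nguyen, A new approach to
norm inequalities on weighted and variable Hardy spaces, Ann. Acad. Sci.
Fenn. Math. 45 (2020), 175--198.

\bibitem{cw} D. Cruz-Uribe and L.-A. D. Wang, Variable Hardy spaces,
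Indiana Univ. Math. J. 63 (2014), 447--493.

\bibitem{dkkp} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev,
A new proof of the atomic decomposition of Hardy spaces, arXiv:1409.0419.

\bibitem{fs} R. Fefferman and F. Soria, The space weak $H^1$, Studia
Math. 85 (1986), 1--16.

\bibitem{la} R. H. Latter, A characterization of $H^p(\rn)$ in terms of
atoms, Studia Math. 62 (1978), 93--101.

\bibitem{lyj} Y. Liang, D. Yang and R. Jiang, Weak Musielak-Orlicz Hardy
spaces and applications, Math. Nachr. 289 (2016), 634--677.

\bibitem{liu} H. Liu, The weak $H^p$ spaces on homogeneous groups, in:
Harmonic Analysis (Tianjin, 1988), Lecture Notes in Math. 1494,
Springer, Berlin, 1991, 113--118.

\bibitem{lyy} J. Liu, D. Yang and W. Yuan, Anisotropic variable
Hardy-Lorentz spaces and their real interpolation, arXiv:1705.05188.

\bibitem{ns} E. Nakai and Y. Sawano, Hardy spaces with variable exponents
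and generalized Campanato spaces, J. Funct. Anal. 262 (2012), 3665--3748.

\bibitem{sa} Y. Sawano, Atomic decompositions of Hardy spaces with
variable exponents and its application to bounded linear operators,
Integral Equations Operator Theory 77 (2013), 123--148.

\bibitem{wi} J. M. Wilson, On the atomic decomposition for Hardy spaces,
Pacific J. Math. 116 (1985), 201--207.

\bibitem{yyyz} X. Yan, D. Yang, W. Yuan and C. Zhuo, Variable weak Hardy
spaces and their applications, J. Funct. Anal. 271 (2016), 2822--2887;
arXiv:1603.01781.

\bibitem{zwyy} Y. Zhang, S. Wang, D. Yang and W. Yuan, Weak Hardy-type
spaces associated with ball quasi-Banach function spaces I:
Decompositions with applications to boundedness of Calder\'on-Zygmund
operators, arXiv:1905.02097.

\end{thebibliography}

\end{document}
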